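# The exact Minkowski bound for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a field $k$ whose $\ell$-adic cyclotomic character has infinite image. We determine the largest order of a finite $\ell$-subgroup of $G'(k)$, as $G'$ runs over the inner forms of $G$. This replaces Serre's M-bound by a bound that is always attained, and settles the cases $E_6$ and $A_r$ that he left open. For simply connected groups, the bound holds under the weaker assumption that the elements of the subgroup have rational conjugacy classes. This answers a question of Serre on finite subgroups of $E_8(\mathbf C)$.

## 1. Introduction

### 1.1. Notation

Let $k$ be a field, $\Gamma=\mathrm{Gal}(k_s/k)$, and $\ell\ne\operatorname{char}k$ a prime. Write $v$ for the $\ell$-adic valuation, and $v(S)=v(|S|)$ for a finite set $S$.

We assume throughout that the cyclotomic character $\chi:\Gamma\to\mathbf Z_\ell^\times$ has infinite image. This holds for every finitely generated field. Write $\chi=\omega\chi_0$, where $\omega$ has finite order and $\chi_0$ takes values in $1+\ell\mathbf Z_\ell$, or in $1+4\mathbf Z_2$ if $\ell=2$. Define $m$ by
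$$U:=\chi_0(\Gamma)=1+\ell^m\mathbf Z_\ell .$$
Thus $m\ge2$ if $\ell=2$. Following Serre, *case (c)* means that $\ell=2$ and $-1\in\chi(\Gamma)$. It includes $k=\mathbf Q$, with $m=2$.

Let $G$ be a connected reductive $k$-group. Let $X$ and $Y$ be its character and cocharacter lattices, $R$ its root system, $\Pi$ a base, and $W$ the Weyl group, with longest element $w_0$. Put $\tau=-w_0$. Let $\varepsilon:\Gamma\to \mathrm{GL}(Y)$ be the Galois action on the based root datum. The group is of *inner type* if $\varepsilon=1$.

Let $V=\bigoplus V_d$ be the space of $W$-invariant polynomials on $Y\otimes\mathbf Q_\ell$ without constant term, modulo products of two such polynomials. Its degrees are the invariant degrees $d_1,\dots,d_r$ of $W$. We study
$$b(G)=\sup\{v(A): A\subset G'(k)\text{ a finite subgroup},\ G'\text{ an inner form of }G\}.$$

### 1.2. Previous results

Minkowski [Mi] and Schur [Sc] found the sharp bounds for $\mathrm{GL}_n$ over $\mathbf Q$ and over number fields. Schur assumed only that the traces lie in the field.

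For semisimple $G$ of inner type, Serre [Se, Thm. 6] proved the *M-bound*
$$b(G)\le M:=\inf_{\gamma\in\Gamma}\sum_i v\big(\chi(\gamma)^{d_i}-1\big).$$
Outside case (c), he showed that $M$ is attained for each irreducible root system [Se, Thms. 9, 10]. In case (c), he obtained
$$r_0m+v(W)+\alpha\ \le\ b(G)\ \le\ r_0m+v(W)+r_1=M \tag{1}$$
[Se, Thm. 11, §13.4]. Here $r_0$ and $r_1$ count the even and odd $d_i$, and $2^\alpha=|H^1(\langle\tau\rangle,Y)|$.

He states without proof that the lower bound in (1) is exact for $A_r$ with $r$ even. The case of odd $r\ge5$ is not settled there, and $E_6$ is explicitly left open. For groups of outer type he gives an upper bound only [Se, Thm. 6′]. In [Se, §2.2] he asks whether the M-bound holds for finite subgroups of $E_8(\mathbf C)$ whose elements have $\mathbf Q$-rational conjugacy classes.

Later work treats subquotients [GK] and anisotropic groups over fields containing all roots of unity [SV], or applies Serre's bounds [Ha, Za]. I know of no improvement of (1), and of no answer to the question on $E_8$.

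### 1.3. New results

A *type* is a continuous homomorphism $\rho:\Gamma\to \mathrm{GL}(Y)$ with $\rho(\gamma)\in W\varepsilon(\gamma)$ for all $\gamma$. Put
$$\mathbb D=\mathbf Q_\ell/\mathbf Z_\ell,\qquad \mathcal T=Y\otimes\mathbb D,\qquad \mathfrak t=Y\otimes\overline{\mathbf Q}_\ell .$$
Let $\mathcal T^\rho$ be the subgroup of $\mathcal T$ fixed by all $\chi(\gamma)\rho(\gamma)$, and let $C_W(\rho)$ be the centralizer of $\rho(\Gamma)$ in $W$. Put
$$\nu(\rho)=v(\mathcal T^\rho)+v(C_W(\rho)).$$

Let $E(\rho)\subset\mathfrak t$ be the subspace fixed by all $\omega(\gamma)\rho(\gamma)$. Call $\rho$ *principal* if $\dim E(\rho)$ is as large as possible and $\rho(\Gamma)$ preserves a base of the system of roots vanishing on $E(\rho)$.

Finally, let $e_1,\dots,e_a$ be the degrees of a homogeneous basis of
$$\bigoplus_d\{x\in V_d:\ \varepsilon(\gamma)x=\omega(\gamma)^dx\ \text{ for all }\gamma\}.$$

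**Theorem A.** *For every connected reductive $G$ there is a principal type $\rho^*$, unique up to $W$-conjugacy, and*
$$b(G)=\nu(\rho^*).$$
*In particular:*

(i) *Suppose $\omega^2=1$, which is automatic for $\ell\le3$. Put $\varepsilon'(\gamma)=\varepsilon(\gamma)$ if $\omega(\gamma)=1$, and $\varepsilon'(\gamma)=\tau\varepsilon(\gamma)$ otherwise. Then*
$$b(G)=v\big(\{x\in\mathcal T:\chi_0(\gamma)\varepsilon'(\gamma)x=x\text{ for all }\gamma\}\big)+v(C_W(\varepsilon')).$$

(ii) *If $\ell$ is odd and prime to $|\varepsilon(\Gamma)|$, then $b(G)=\sum_j(m+v(e_j))$.*

Formulas (i) and (ii) together cover all absolutely almost simple groups. For groups of inner type, (ii) is Serre's value.

**Corollary B.** *Let $G$ be of inner type, and assume case (c). Then*
$$b(G)=r_0m+v(W)+\alpha .$$
*If $G$ is absolutely almost simple, then $\alpha=1$ when its split form is $\mathrm{SL}_n/\mu_d$ with $d$ and $n/d$ even, or $\mathrm{SO}_{2r}$ with $r$ odd. Otherwise $\alpha=0$. So, among irreducible root systems, the M-bound fails to be optimal exactly for $A_2$, for $A_r$ with $r\ge4$, and for $E_6$.*

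Here are some values over $\mathbf Q$, maximized over isogeny types.

| Type | $\ell$ | Serre's upper bound | Exact value |
|---|---|---|---|
| inner $E_6$ | 2 | $17$ | $15$ |
| inner $A_{n-1}$, $n\equiv2 \pmod 4$ | 2 | $3n/2-1+v(n!)$ | $n+v(n!)$ |
| inner $A_{n-1}$, $n\equiv0 \pmod 4$ | 2 | $3n/2-1+v(n!)$ | $n+1+v(n!)$ |
| ${}^3D_4$ for $\mathbf Q(\cos\frac{2\pi}7)$ | 3 | $4$ | $3$ |

Now let $\Omega\supset k_s$ be algebraically closed, and let $T$ be a maximal $k$-torus of $G$. An element $g\in G(\Omega)$ of $\ell$-power order is conjugate to some $s\in T(k_s)$. Its conjugacy class is *$k$-rational* if the orbit $Ws$ is $\Gamma$-stable. This holds if $g\in G(k)$.

**Theorem C.** *Let $G$ be semisimple and simply connected. Let $A\subset G(\Omega)$ be a finite $\ell$-subgroup whose elements all have $k$-rational conjugacy classes in $G$. Then $v(A)\le b(G)$.*

*In particular, a finite subgroup of $E_8(\mathbf C)$ whose elements have $\mathbf Q$-rational classes has order dividing*
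$$2^{30}\cdot3^{13}\cdot5^5\cdot7^4\cdot11^2\cdot13^2\cdot19\cdot31 .$$

Simple connectedness cannot be dropped. In $\mathrm{PGL}_3(\mathbf C)$, a cyclic permutation matrix and $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$ generate a group of order $9$. All its nontrivial elements are conjugate to that permutation matrix. But $b(\mathrm{PGL}_3)=1$ for $k=\mathbf Q$ and $\ell=3$.

## 2. Tools

We use the following known facts, in addition to basic structure theory.

**(F1)** A finite $\ell$-subgroup of $G(k)$ normalizes a maximal $k$-torus [Se, §3.3, corollary to Thm. 3″].

**(F2)** The Galois action on the cocharacters of a maximal $k$-torus $T$ of an inner form of $G$ is a type $\rho$, defined up to $W$-conjugacy. The $\ell$-primary torsion subgroup of $T(k)$ is $\mathcal T^\rho$, and $(N(T)/T)(k)=C_W(\rho)$.

**(F3)** If $G$ is quasi-split, every type comes from a maximal $k$-torus of $G$. This is due to Gille [Gi] and Raghunathan [Ra]; see also [HZ, §2.1].

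**(F4)** A pinning defines the Tits lifts $n_w\in N(T)$ of the elements $w\in W$. They satisfy $n_wn_{w'}\in n_{ww'}T[2]$. The map $w\mapsto n_w$ is Galois-equivariant if the pinning is Galois-stable. Moreover $n_{w_0}^2$ is central, and $n_{w_0}n_wn_{w_0}^{-1}=n_{w_0ww_0}$. See [Ti] and [Se, §11].

Let $q$ be a topological generator of $U$. For $d\ge1$ and a root of unity $\zeta\ne1$, we have
$$v(q^d-1)=m+v(d),\qquad v(q^d-\zeta)=v(1-\zeta), \tag{2}$$
the latter because $v(1-\zeta)<m$.

Let $g$ be an automorphism of finite order of a lattice $\Lambda$ of rank $n$. Let $c$ be the rank of $g-1$. Let $s$ be the number of cyclotomic factors $\Phi_{\ell^j}$, $j\ge1$, in the characteristic polynomial of $g$. Then (2) gives
$$v\big((\Lambda\otimes\mathbb D)^{qg}\big)=v(\det(qg-1))=(n-c)m+s,\qquad s\le \frac{c}{\ell-1}. \tag{3}$$

## 3. Principal types

The next lemma adapts Springer's eigenspace argument [Sp, §§3, 6] to a Galois action that need not be cyclic. The resulting tori are related to the Sylow tori of Broué and Malle [BM].

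**Lemma 1.** *Principal types exist and are all $W$-conjugate. A principal type $\rho^*$ has the following properties.*

(a) *$\dim E(\rho^*)=a$, and $\prod e_j$ divides $|C_W(\rho^*)|$.*

(b) *$\rho^*$ factors through $(\omega,\varepsilon)$, and $\rho^*(\ker\omega)$ preserves a base of $R$.*

(c) *If $\omega^2=1$, one can take $\rho^*=\omega\varepsilon'$, and $|C_W(\rho^*)|=\prod e_j$. In this case a type $\rho$ is principal if and only if $(\omega\rho)(\Gamma)$ preserves a base of $R$.*

*Proof.* For a subspace $S\subset\mathfrak t$, let $R_S$ be the set of roots vanishing on $S$. The pointwise stabilizer $W_S$ of $S$ in $W$ is the Weyl group of $R_S$.

Suppose that, for each $\gamma$, some element of $W\varepsilon(\gamma)$ acts on $S$ as $\omega(\gamma)^{-1}$. Such elements form a coset of $W_S$. So exactly one of them, say $\rho_S(\gamma)$, preserves a chosen base $\Pi_S$ of $R_S$. By uniqueness, $\rho_S$ is a type that factors through $(\omega,\varepsilon)$. Clearly $S\subset E(\rho_S)$.

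Let $\pi:\mathfrak t\to\mathfrak t/W$ be the quotient map, and let $F\subset\mathfrak t/W$ be the fixed locus of $(\omega\varepsilon)(\Gamma)$. Choose homogeneous basic invariants spanning an $\varepsilon(\Gamma)$-stable space. In these coordinates $F$ is a linear subspace, with coordinates of degrees $e_1,\dots,e_a$. Applying the preceding paragraph to the span of one vector gives
$$\pi^{-1}(F)=\bigcup_\rho E(\rho).$$

Only finitely many subspaces occur in this union, since each is the fixed space of a subgroup of one finite group. As $\pi$ is finite and $F$ is irreducible, one of them, $E$, maps onto $F$. Hence $\dim E=a$ and $\pi^{-1}(F)=\bigcup_w wE$. Every $E(\rho)$ therefore lies in some $wE$.

It follows that the principal types are exactly the types attached to the pairs $(wE,\Pi_{wE})$. The group $W$ is transitive on these pairs, which proves existence and conjugacy. Take $\rho^*=\rho_E$.

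(a) The map $E\to F$ is given by homogeneous polynomials of degrees $e_j$ whose only common zero is $0$. By Bézout's theorem it has degree $\prod e_j$. Its general fibre is a free orbit of $N_W(E)/W_E$. So the stabilizer of $(E,\Pi_E)$ in $W$ has order $\prod e_j$. It centralizes $\rho_E$, by uniqueness.

(b) The group $\rho^*(\ker\omega)$ fixes $E$ pointwise, and it fixes the sum of the positive coroots of $R_E$. No root vanishes on both. Its fixed space is defined over $\mathbf Q$, so it contains a regular rational vector. Thus the group preserves a base.

(c) The map $\omega\varepsilon'$ is a type, and $\varepsilon'(\Gamma)$ preserves $\Pi$. So $E(\omega\varepsilon')$ contains a regular vector. After conjugating $E$, we may assume this vector lies in $E$. Then $R_E=\emptyset$ and $\rho_E=\omega\varepsilon'$. Moreover $C_W(\rho_E)$ normalizes $E$, so it equals the stabilizer in (a). Finally, $(\omega\rho)(\Gamma)$ preserves $\Pi$ if and only if $\omega\rho=\varepsilon'$. ∎

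We write $\nu^*=\nu^*(G)=\nu(\rho^*)$.

**Reduction to irreducible root systems.** Let $G$ be simply connected or adjoint. All the objects above decompose according to the $\Gamma$-orbits of irreducible components of $R$. Suppose there is one orbit, and let $\Gamma^0$ be the stabilizer of a component $R^0$.

A type $\rho$ restricts to a type $\rho^0$ for $(\Gamma^0,R^0)$. The groups $\mathcal T$, $\mathfrak t$, $V$ and $W$, with their Galois actions, are induced from those of $R^0$. Projection therefore identifies $\mathcal T^\rho$, $C_W(\rho)$ and $E(\rho)$ with their counterparts for $\rho^0$, and $a$ is unchanged. So $\nu(\rho)=\nu(\rho^0)$, and $\rho$ is principal if and only if $\rho^0$ is. We call this *Shapiro reduction*.

## 4. Construction of large subgroups

**Proposition 2.** *Some inner form $G'$ of $G$ has a finite subgroup $A\subset G'(k)$ with $v(A)=\nu^*$.*

*Proof.* We may assume that $G$ is quasi-split.

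*The case $\ell=2$.* We extend Serre's construction [Se, §13]. Choose a $\Gamma$-stable pinning. The inner automorphism $\mathrm{Int}(n_{w_0})$ is defined over $k$ and has square $1$. Define $G'$ by composing the action of $\gamma$ with this automorphism whenever $\omega(\gamma)=-1$.

In $G'$ the torus of the pinning has type $\rho^*=\omega\varepsilon'$. By (F4), $n_w\in G'(k)$ for all $w\in C_W(\rho^*)$. For such $w$ and $w'$, the element $n_{ww'}^{-1}n_wn_{w'}$ is a rational $2$-torsion point of the torus. Hence
$$A=\{x\,n_w:\ x\in\mathcal T^{\rho^*},\ w\in C_W(\rho^*)\}$$
is a group, and $v(A)=\nu^*$.

*The case of odd $\ell$.* By (F3), $G$ has a maximal torus $T$ of type $\rho^*$. Let $K=k(\zeta_\ell)$, the fixed field of $\ker\omega$, and put $C=\mathrm{Gal}(K/k)$. The order of $C$ divides $\ell-1$. Let $P$ be a Sylow $\ell$-subgroup of $C_W(\rho^*)$, and let $N_P$ be its inverse image in $N(T)(K)$.

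By Lemma 1(b), $T_K$ lies in a Borel subgroup defined over $K$. So it belongs to a pinning stable under $\mathrm{Gal}(k_s/K)$. The corresponding Tits lifts of the elements of $P$ are $K$-rational. They generate an extension of $P$ by a finite $2$-group, and this extension splits. Thus we have an extension
$$1\to T(K)\to N_P\rtimes C\to P\times C\to1$$
that splits over $P$ and over $C$. Its class in $H^2(P\times C,T(K))$ is killed by the coprime integers $|C|$ and $|P|$. So the whole extension splits.

A splitting sends $c\in C$ to $(t_c,c)$, where $(t_c)$ is a cocycle in $T(K)$. It sends $P$ to a subgroup $\widetilde P\subset N_P$ commuting with every $(t_c,c)$.

Let $G'$ be the twist of $G$ by $\mathrm{Int}(t_c)$. Then
$$G'(k)=\{g\in G(K):\ t_c\,c(g)\,t_c^{-1}=g\ \text{ for all }c\in C\}.$$
This group contains both $T(k)$ and $\widetilde P$. Take $A=\mathcal T^{\rho^*}\rtimes\widetilde P$. ∎

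## 5. Simply connected groups

In this section $G$ is semisimple and simply connected. By [Bo, VI, §3.4],
$$\mathcal R:=\mathbf Z_\ell[X]^W=\mathbf Z_\ell[x_1,\dots,x_r],\qquad x_i=\sum_{\lambda\in W\varpi_i}(e^\lambda-1),$$
is a polynomial ring, where the $\varpi_i$ are the fundamental weights. Put $I=(x_1,\dots,x_r)$ and $L=I/I^2$. Diagram automorphisms permute the basis $(x_i)$ of $L$ in the same way as they permute $\Pi$.

The Adams operations $\psi^n(e^\lambda)=e^{n\lambda}$ act on $\mathcal R$ and on $L$. The operation for $n=-1$ equals $\tau$.

The substitution $e^\lambda\mapsto\exp(\lambda)$ identifies the $I$-adic completion of $\mathcal R\otimes\mathbf Q_\ell$ with the ring of $W$-invariant formal power series on $Y\otimes\mathbf Q_\ell$. Hence $L\otimes\mathbf Q_\ell=V$, and $\psi^n$ acts on $V_d$ as $n^d$. By continuity, $\psi^q$ is defined on $L$ for all $q\in\mathbf Z_\ell$.

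Let $\gamma\in\Gamma$ act on $L$ by $\psi^{1/\chi(\gamma)}\varepsilon(\gamma)$. The group of coinvariants $L_\Gamma$ is finite, because $\chi(\ker\varepsilon)$ is infinite. Put
$$\mu=v(L_\Gamma).$$

**Proposition 3.** *If $A$ is as in Theorem C, then $v(A)\le\mu$.*

The proof is a version in several variables of the Blichfeldt–Schur argument [Se, §2.1]. The determinant step is the Fitting ideal argument familiar from the Wiles–Lenstra numerical criterion [Le].

*Proof.* Fix an isomorphism $\iota$ from the group of $\ell$-power roots of unity of $k_s$ to that of $\overline{\mathbf Q}_\ell$. If $g\in A$ is conjugate to $s\in T(k_s)$ and $f\in\mathcal R$, define $f(g)$ by substituting $\iota(\lambda(s))$ for $e^\lambda$. This evaluation has two properties.

First, $f$ is a $\mathbf Z_\ell$-combination of formal characters of representations of $G_\Omega$. These evaluate to ordinary characters of $A$. (In characteristic $p$ they are Brauer characters, and $p\nmid|A|$.) Hence
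$$\sum_{g\in A}f(g)\in|A|\,\mathbf Z_\ell. \tag{4}$$
Second, invariants separate $W$-orbits. So if $g\ne1$, then $x_j(g)\neq0$ for some $j$.

Let $J\subset I$ be the ideal of elements of $\mathcal R$ vanishing on $A$, and let $\bar J$ be its image in $L$. Let $\gamma\in\Gamma$, and let $n$ be an integer congruent to $\chi(\gamma)$ modulo $|A|$. Then $\lambda(\gamma s)=(\gamma^{-1}\lambda)(s)^n$. Since $\gamma s\in Ws$, we get
$$\psi^n\varepsilon(\gamma)^{-1}f-f\in J\qquad(f\in I).$$
Letting $n$ tend to $\chi(\gamma)$ shows that $(\gamma^{-1}-1)L\subset\bar J$. So $L/\bar J$ is a quotient of $L_\Gamma$.

Choose $f_1,\dots,f_r\in J$ lifting a $\mathbf Z_\ell$-basis of $\bar J$. Write $f_i=\sum_j c_{ij}x_j$ with $c_{ij}\in\mathcal R$, and put $f=\det(c_{ij})$.

For $g\in A\setminus\{1\}$, the matrix $(c_{ij}(g))$ kills the nonzero vector $(x_j(g))$. So $f(g)=0$. On the other hand, $(c_{ij}(1))$ is the matrix of the inclusion $\bar J\subset L$. Now (4) gives
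$$v(A)\le v(f(1))=v(L/\bar J)\le\mu. \qquad ∎$$

**Lemma 4.** *We have $\mu\le\nu^*$. Moreover:*

(a) *If $\omega^2=1$, then $\mu=\nu^*(G)=\nu^*(G^{\mathrm{ad}})$.*

(b) *If $\ell$ is odd and prime to $|\varepsilon(\Gamma)|$, then $\mu=\sum_j(m+v(e_j))$.*

*Proof.* (a) Here $\gamma$ acts on $L$ as $\psi^{1/\chi_0(\gamma)}\varepsilon'(\gamma)$. Put $\Delta=\varepsilon'(\ker\chi_0)$. Choose $\gamma$ such that $q=\chi_0(\gamma)$ generates $U$, and put $\sigma=\varepsilon'(\gamma)$.

The module $L_\Delta$ is free on $\Pi/\Delta$, and $L_\Gamma$ is the cokernel of $\psi^q-\sigma$ on it. Choose a homogeneous eigenbasis for $\sigma$ in $L_\Delta\otimes\overline{\mathbf Q}_\ell$, with degrees $n_i$ and eigenvalues $\zeta_i$. Since $\varepsilon'=\omega^d\varepsilon$ on $V_d$, the $n_i$ with $\zeta_i=1$ are the $e_j$. By (2),
$$\mu=\sum_i v(q^{n_i}-\zeta_i)=\sum_i v(q-\zeta_i)+\sum_jv(e_j).$$

For both $G$ and $G^{\mathrm{ad}}$, the lattice $Y$ is the permutation module on $\Pi$. So $\mathcal T^\Delta=\mathbb D^{\Pi/\Delta}$, and the first sum on the right is $v(\mathcal T^{\rho^*})$. The second is $v(C_W(\rho^*))$, by Lemma 1(c).

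(b) The group $B=(\omega,\varepsilon)(\Gamma)$ has order prime to $\ell$. So $(\chi_0,\omega,\varepsilon)$ maps $\Gamma$ onto $U\times B$. The module $L_B$ is free, and $\psi^q$ has eigenvalues $q^{e_j}$ on it. This gives the formula, by (2).

In the same situation, Lemma 1(a,b) gives $\mathcal T^B\cong\mathbb D^a$, where $B$ acts by $\omega\rho^*$. Hence
$$v(\mathcal T^{\rho^*})=am. \tag{5}$$
Together with Lemma 1(a), this gives $\mu\le\nu^*$.

In general, Shapiro reduction applies to $L_\Gamma$ too, since $L$ is induced in the same way as $V$. So we may assume $R$ irreducible. Then (a) applies if $\ell\le3$, and (b) applies if $\ell\ge5$. ∎

Proposition 3 applies to every inner form of $G$. Together with Proposition 2 and Lemma 4, it gives $\nu^*\le b(G)\le\mu\le\nu^*$. Thus
$$b(G)=\nu^*=\mu\qquad\text{for simply connected }G. \tag{6}$$

**Proof of Theorem C.** The first assertion follows from Proposition 3 and (6). For $E_8$, apply it to each Sylow subgroup. Then use $b(G)\le M$ and the value of the M-bound in [Se, §6.3.2]. ∎

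## 6. Non-principal types

The $\mathrm{PGL}_3$ example shows that other isogeny types need a different argument. We show that a non-principal type falls short of $\mu$ by enough to offset any gain from an isogeny.

Use the subscripts sc and ad for the objects attached to the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$. Put
$$\mathcal Z=\ker(\mathcal T_{\rm sc}\to\mathcal T_{\rm ad})\cong(P^\vee/Q^\vee)\otimes\mathbf Z_\ell .$$
The group $W$ acts trivially on $\mathcal Z$, so the action $\chi\rho$ on $\mathcal Z$ does not depend on $\rho$. Put $z=v(\mathcal Z^\Gamma)$. By (6), $\mu=\nu_{\rm sc}(\rho^*)$.

**Proposition 5.** *Suppose that $\Gamma$ is transitive on the irreducible components of $R$, and that $\mathcal Z\neq0$. Then every non-principal type $\rho$ satisfies*
$$\nu_{\rm ad}(\rho)\le\mu-z.$$

*Proof.* Shapiro reduction also preserves $z$, so we may assume $R$ irreducible. From now on write $Y=P^\vee$ and $\mathcal T=\mathcal T_{\rm ad}$.

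### Case 1: $\omega^2=1$ and $\varepsilon'=1$

Here $\mu=rm+v(W)$, and $\omega\rho$ is a nontrivial homomorphism $\Gamma\to W$. Also $\mathcal Z^\Gamma=\mathcal Z[\ell^m]$. Since $\mathcal Z$ is cyclic or of order $4$, we have $z\le m$.

The elements $\gamma$ for which $\chi_0(\gamma)$ generates $U$ form the complement of a proper subgroup, so they generate $\Gamma$. Choose one with $w=\omega(\gamma)\rho(\gamma)\ne1$. With $c$ and $s$ as in (3),
$$\mu-\nu_{\rm ad}(\rho)\ \ge\ cm-s+v([W:C_W(w)]).$$

If $\ell$ is odd, then $s\le\lfloor c/2\rfloor\le c-1$, so $cm-s\ge m$. If $\ell=2$ and $c\ge2$, then $cm-s\ge2(m-1)\ge m$.

If $\ell=2$ and $c=1$, then $w$ is a reflection and $cm-s=m-1\geq 1$. This suffices unless $4$ divides $|\mathcal Z|$. In that case $R$ is $A_{n-1}$ with $4\mid n$, or $D_n$. The reflections then form one conjugacy class, of even size $n(n-1)/2$ or $n(n-1)$ respectively. So the right side is again at least $m$.

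### Case 2: $\ell$ is odd and Case 1 does not apply

Now $R$ is $A_{n-1}$ with $n\ge3$, or $E_6$. So $\mathrm{Aut}(R)=\{\pm1\}\times W$. Let $\eta:\Gamma\to\{\pm1\}$ be the character for which $\eta\varepsilon$ takes values in $W$, and put $\chi'=\chi\eta$. Then $\Gamma$ acts on $\mathcal Z$ by $\chi'$ and on $L$ by $\psi^{1/\chi'}$.

If $\chi'\equiv1\pmod\ell$, then $\omega=\eta$ and we are in Case 1. Hence $z=0$.

Since $\ell$ is odd, $\chi'(\Gamma)$ has a topological generator $q=\chi'(\gamma)$. Then $\mu=\sum v(q^{d_i}-1)$. Putting $w=\eta(\gamma)\rho(\gamma)\in W$, we have
$$\nu_{\rm ad}(\rho)\le v(\det(qw-1))+v(C_W(w)).$$

By Dirichlet's theorem, we can replace $q$ by an $\ell$-adically close prime $p$ without changing these valuations. In the split group over $\mathbf F_p$, the normalizer of a torus of type $w$ has $|\det(pw-1)|\cdot|C_W(w)|$ rational points, by Lang's theorem. This number divides the group order $p^{|R|/2}\prod(p^{d_i}-1)$. Thus $\nu_{\rm ad}(\rho)\le\mu$.

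### Notation for the remaining cases

We may now assume $\ell=2$ and $\varepsilon'\ne1$. So $R$ is $A_{n-1}$ with $n\ge4$ even, or $D_n$ with $n\ge4$.

Let $H\subset U\times\mathrm{Aut}(R)$ be the image of $(\chi_0,\omega\rho)$, and let $\bar H$ be its projection to $\mathrm{Aut}(R)$. An element $(q,g)$ acts on $\mathcal T$ as $qg$, and
$$\nu_{\rm ad}(\rho)=\nu(H):=v(\mathcal T^H)+v(C_W(\bar H)).$$
By Lemma 1(c), $\bar H$ preserves no base.

Let $H^*$ be the image of $(\chi_0,\varepsilon')$. We identify it with the image of $H$ in $U\times\mathrm{Aut}(R)/W$. By Lemma 4(a), $\nu(H^*)=\mu$.

### Case 3: $R=D_4$ and $3$ divides $|\varepsilon'(\Gamma)|$

Here $z=0$. The group $\varepsilon'(\Gamma)$ has two orbits on $\Pi$, and its centralizer in $W$ is $W(G_2)$, of order $12$. So $\mu\ge2m+2$.

Let $S$ be a Sylow $3$-subgroup of the finite group $\ker(H\to U)$. It contains an element $g\notin W$. This element has order $3$, since $\mathrm{GL}_4(\mathbf Q)$ has no element of order $9$. So $Y^g$ has rank $0$ or $2$.

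By the Frattini argument, some $(q,h)\in H$ with $q$ generating $U$ normalizes $S$. Since $\mathcal T^S=Y^S\otimes\mathbb D$, formula (3) gives
$$v(\mathcal T^H)\le m\operatorname{rank}Y^S\le m\operatorname{rank}Y^g.$$

If $Y^g=0$, then $\nu(H)\le v(W)=6\le\mu$.

Otherwise $g$ is a rotation of order $3$ in a plane. If a root $\beta$ lay in that plane, we would have $g\in\langle s_\beta,s_{g\beta}\rangle\subset W$. So $g$ fixes a regular vector, and is a triality automorphism for some base. Hence $|C_W(g)|=12$, and $\nu(H)\le2m+2\le\mu$.

### Case 4: $\varepsilon'(\Gamma)$ has order $2$

The diagram involution has exactly two fixed points on $\mathcal Z$, so $z=1$. We must show that $\nu(H)<\mu$. We prove this for every closed subgroup $H\subset U\times\mathrm{Aut}(R)$ with image $H^*$ such that $\bar H$ preserves no base.

**Reduction to pro-$2$ groups.** A Sylow pro-$2$ subgroup $S$ of $H$ also has image $H^*$, and $\nu(H)\le\nu(S)$. If $\bar S$ preserves no base, we may replace $H$ by $S$.

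Otherwise $S$ is $W$-conjugate to $H^*$, so $\nu(S)=\mu$ and $|\bar S|=2$. Then $\bar H$ has a normal subgroup $N$ of odd order and index $2$. We have $N\neq1$ because $\bar H\ne\bar S$, and $1\times N\subset H$ because $U$ is pro-$2$.

There is an $H$-stable decomposition $\mathcal T=\mathcal T^N\oplus\mathcal T'$ with $\mathcal T'\ne0$. The pro-$2$ group $S$ has a nonzero fixed point in $\mathcal T'$, whereas $H$ has none. So $\nu(H)<\nu(S)=\mu$.

We may therefore assume that $H$ is pro-$2$.

**Type $A_{n-1}$, $n$ even.** Here $H\subset U\times\{\pm1\}\times S_n$ and $\mathcal T=\mathbb D^n/\mathbb D$. The group $H$ acts by permutations multiplied by a character $\theta:H\to\pm U$.

Let $H^+=\theta^{-1}(U)$, a subgroup of index $2$. Define $\delta\in\{0,1\}$ by $2^\delta=[U:\theta(H^+)]$. This number depends only on $H^*$.

The group $H^*$ has one fixed point and $n/2-1$ orbits of length two on $\Pi$. Also $v(C_W(\tau))=v(n!)$. Hence
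$$\mu=(m+\delta)\frac n2-\delta+v(n!).$$
It suffices to prove that $v(\mathcal T^H)<(m+\delta)n/2-\delta$. We will use the fact that an element of $-U$ has exactly two fixed points on $\mathbb D$.

Let $O\subset\{1,\dots,n\}$ be an $H$-orbit of size $2^j$, with point stabilizer $H'$. Then $(\mathbb D^O)^H=\mathbb D^{\theta(H')}$. The order of this group has valuation $1$ if $H'\not\subset H^+$, and at most $m+\delta+j-1$ if $H'\subset H^+$. In both cases
$$v\big((\mathbb D^O)^H\big)\le(m+\delta)|O|/2. \tag{7}$$

Suppose every point stabilizer were $H^+$. Then $\bar H=\{1,-w\}$ for a fixed-point-free involution $w$. This group is conjugate to $\langle\tau\rangle$, so it preserves a base, which is excluded. We can therefore choose $O$ with $H'\ne H^+$. For this orbit we claim that
$$v\big((\mathbb D^O/\mathbb D)^H\big)<(m+\delta)|O|/2-\delta. \tag{8}$$

For $j=0$ this says $0<(m-\delta)/2$, which is true. For $j\ge1$ the right side is at least $m2^{j-1}$. Choose a chain
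$$H=H_0\supset H_1\supset\dots\supset H_j=H'$$
with successive indices $2$, taking $H_1=H^+$ if $H'\subset H^+$. Let $s_i$ be the sign character of $H_i$ with kernel $H_{i+1}$.

The module $\mathbb D^O/\mathbb D$ has a filtration with quotients
$$\mathbb D^{H/H_{i+1}}/\mathbb D^{H/H_i}=\mathrm{Ind}_{H_i}^H\,\mathbb D(\theta s_i),\qquad0\le i<j .$$
We add up the valuations of the orders of their groups of invariants.

- If $H'\not\subset H^+$, every $\theta s_i$ takes a value in $-U$. The total is $j<m2^{j-1}$.
- If $H'\subsetneq H^+$, then $j\ge2$. The character $\theta s_0$ has image $U$, and each of the others takes a value in $-U$. The total is $m+j-1<m2^{j-1}$.

This proves (8). Now apply (7) and (8) to the exact sequence
$$0\to\bigoplus_{O'\ne O}\mathbb D^{O'}\to\mathcal T\to\mathbb D^O/\mathbb D\to0 .$$
This gives the required strict inequality.

**Type $D_n$.** We may choose coordinates $u_1,\dots,u_n$ so that $\bar H$ lies in the group $\mathcal B_n=W(B_n)$ of signed permutations, but not in $W$. The diagram involution has $n-1$ orbits on $\Pi$, and its centralizer in $W$ is isomorphic to $\mathcal B_{n-1}$. So
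$$\mu\ge(n-1)m+v(\mathcal B_{n-1}). \tag{9}$$

We first bound the centralizer. An element $g\in\bar H\setminus W$ has an odd number of negative cycles. So for some $j$, the number $h$ of its negative $j$-cycles is odd. Removing one of them gives $g'\in\mathcal B_{n-j}$, and
$$2|C_W(g)|=|C_{\mathcal B_n}(g)|=2jh\,|C_{\mathcal B_{n-j}}(g')|.$$
Since $v(j)\le j-1$, we obtain
$$v(C_W(\bar H))\le v(j)+v(\mathcal B_{n-j})\le v(\mathcal B_{n-1}). \tag{10}$$

Next let $c=n-\operatorname{rank}Y^{\bar H}$. Filter $Y$ by saturated $\bar H$-stable sublattices with rationally irreducible quotients. A trivial quotient contributes at most $m$ to $v(\mathcal T^H)$. On a nontrivial quotient, the image of the $2$-group $\bar H$ contains a central involution, which must be $-1$. Such a quotient therefore contributes at most its rank. Thus
$$v(\mathcal T^H)\le(n-c)m+c. \tag{11}$$

If $c\ge3$, the right side of (11) is less than $(n-1)m$, and (9) and (10) finish the proof. If $c=1$, then $\bar H$ is generated by a single sign change and preserves a base, which is excluded.

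So let $c=2$. The pointwise stabilizer of $Y^{\bar H}$ in $\mathcal B_n$ is a parabolic subgroup of rank $2$ that is not contained in $W$. Its type is $B_1\times A_1$ or $B_2$. In either case $\bar H$ has no nonzero fixed vector in the corresponding plane, so it contains the element $g$ acting as $-1$ on that plane.

- In type $B_1\times A_1$, the element $g$ is conjugate to the product of a sign change and a disjoint transposition. So $|C_W(g)|=4|\mathcal B_{n-3}|$. Since $|\mathcal B_{n-1}|=4(n-1)(n-2)|\mathcal B_{n-3}|$, we get $v(C_W(\bar H))<v(\mathcal B_{n-1})$. Also $v(\mathcal T^H)\le(n-1)m$ by (11).
- In type $B_2$, we may assume that the plane has coordinates $u_1,u_2$. The roots $u_1\pm u_2$ define a map $\mathcal T\to\mathbb D^2$. Its kernel is $\mathbb D^{n-2}$, with trivial action of $\bar H$. An $H$-invariant of $\mathbb D^2$ is killed by $2$, because $g\in\bar H$. Its two coordinates are equal, because an element of $\bar H\setminus W$ exchanges the two roots up to sign. Hence $v(\mathcal T^H)\le(n-2)m+1<(n-1)m$.

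In both cases (9) and (10) give $\nu(H)<\mu$. This completes the proof of Proposition 5. ∎

## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** By Lemma 1 and Proposition 2, the main formula follows once we show that $v(A)\le\nu^*$ for every finite $\ell$-subgroup $A\subset G(k)$. Indeed, $\nu^*$ is the same for all inner forms.

*Step 1. Suppose that $\ell$ divides the index $[P^\vee:Q^\vee]$ of every irreducible component of $R$.* By (F1) and (F2), $v(A)\le\nu(\rho)$ for some type $\rho$. We show that $\nu(\rho)\le\nu^*$.

Write $R=\bigsqcup R_i$ according to the $\Gamma$-orbits of components. A type amounts to a cocycle with values in $W=\prod W(R_i)$. So it amounts to an independent choice of a type $\rho_i$ for each $R_i$. It is principal exactly when all the $\rho_i$ are.

Suppose that $\rho_i$ is not principal. Let $\rho'$ be obtained from $\rho$ by replacing $\rho_i$ with a principal type $\rho_i^*$. Consider the natural maps
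$$\mathcal T_{i,\rm sc}\to\mathcal T\to\mathcal T_{i,\rm ad}.$$
The kernel $\mathcal K$ of the second map is the common kernel of the roots in $R_i$. So $W(R_i)$ acts trivially on $\mathcal K$, and $\rho$ and $\rho'$ define the same Galois action on it.

With $z_i$ the number $z$ attached to $R_i$, we therefore have
$$v(\mathcal T^\rho)\le v(\mathcal K^\Gamma)+v(\mathcal T_{i,\rm ad}^{\rho_i}),\qquad
v(\mathcal T^{\rho'})\ge v(\mathcal K^\Gamma)+v(\mathcal T_{i,\rm sc}^{\rho_i^*})-z_i .$$
The second inequality holds because the image of $\mathcal T^{\rho'}$ in $\mathcal T_{i,\rm ad}$ contains the image of $\mathcal T_{i,\rm sc}^{\rho_i^*}$.

The centralizers of $\rho$ and $\rho'$ differ only in the $i$-th factor. By Proposition 5,
$$\nu(\rho')-\nu(\rho)\ \ge\ \nu_{\rm sc}(\rho_i^*)-z_i-\nu_{\rm ad}(\rho_i)\ \ge\ 0.$$
Repeating this for each $i$ gives $\nu(\rho)\le\nu^*$.

*Step 2. The general case.* Let $G_1$ be the semisimple normal $k$-subgroup of $G$ corresponding to the components whose index $[P^\vee:Q^\vee]$ is prime to $\ell$. The central isogenies
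$$G\to G_1^{\rm ad}\times G/G_1,\qquad G_1^{\rm sc}\to G_1^{\rm ad}$$
have degree prime to $\ell$. They induce equivariant isomorphisms on the groups $\mathcal T$. Hence
$$\nu^*(G)=\nu^*(G_1^{\rm sc})+\nu^*(G/G_1).$$

The group $A$ embeds in the product of its images $A_1\subset G_1^{\rm ad}(k)$ and $A_2\subset(G/G_1)(k)$. Step 1 gives $v(A_2)\le\nu^*(G/G_1)$.

By the Schur–Zassenhaus theorem, $A_1$ lifts isomorphically to a subgroup of $G_1^{\rm sc}(\bar k)$. The elements of the lift have $k$-rational classes, because the isogeny is bijective on the $\ell$-primary torsion of maximal tori. Proposition 3 and (6) give $v(A_1)\le\nu^*(G_1^{\rm sc})$. This proves $b(G)=\nu^*$.

*Step 3. The explicit formulas.* Formula (i) follows from Lemma 1(c).

For (ii), the proof of (5) applies to any reductive $G$, so $v(\mathcal T^{\rho^*})=am$. Apply (5), (6) and Lemma 4(b) to the simply connected cover of the derived group. This gives $v(C_W(\rho^*))=\sum v(e_j)$, since the central torus contributes only degrees $e_j=1$. ∎

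**Proof of Corollary B.** Here the image of $(\chi_0,\varepsilon')$ is $U\times\langle\tau\rangle$, and the $e_j$ are the even $d_i$. By Lemma 1, $Y^\tau$ has rank $r_0$ and $v(C_W(\tau))=v(W)$. Moreover $\mathcal T^{\rho^*}\cong(Y/2^mY)^\tau$. The exact sequence
$$0\to Y^\tau/2^mY^\tau\to(Y/2^mY)^\tau\to H^1(\langle\tau\rangle,Y)\to0$$
gives the formula for $b(G)$.

Now let $G$ be absolutely almost simple. If $\tau=1$, then $\alpha=r_1=0$. Otherwise, note that $P^\vee$ is a permutation module for $\tau$, and that $\tau$ acts as $-1$ on $P^\vee/Q^\vee$. Hence $H^1(\langle\tau\rangle,Y)$ is the quotient of $(P^\vee/Y)[2]$ by the classes of the $\tau$-fixed fundamental coweights.

- For $E_6$, and for $A_{n-1}$ with $n$ odd, $P^\vee/Y$ has odd order. So $\alpha=0$.
- For $\mathrm{SL}_n/\mu_d$ with $n$ even, $P^\vee/Y=\mathbf Z/(n/d)$, and the fixed coweight has class $n/2$. So $\alpha=1$ if $n/d$ and $d$ are both even, and $\alpha=0$ otherwise.
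- For $D_r$ with $r$ odd, the fixed coweights generate the subgroup of order $2$ in $P^\vee/Q^\vee=\mathbf Z/4$. So $\alpha=1$ for $\mathrm{SO}_{2r}$, and $\alpha=0$ for the other two isogeny types.

Finally, $r_1=\lfloor r/2\rfloor$ for $A_r$, $r_1=1$ for $D_r$ with $r$ odd, and $r_1=2$ for $E_6$. Comparing $\alpha$ with $r_1$ gives the last assertion. ∎
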